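\documentclass[12pt,a4paper,oneside]{amsart}
\usepackage{amsfonts, amsmath, amssymb, amsthm}
\usepackage[margin=2.2cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\newtheorem{rem}[dfn]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\B}{\mathbf{B}^{d}}
\newcommand{\id}{\mathrm{Id}_d}
\newcommand{\ip}[2]{\left\langle #1,#2\right\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}

\title{The optimal John inclusion for log-concave functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find the optimal form of John's inclusion for log-concave functions. For every $s\ge 0$, we compute at each point the least possible value of the polar of a log-concave function on $\mathbb{R}^d$ whose John function is $(1-|x|^2)^{s/2}\chi_{\mathbf{B}^d}$. This value is positive exactly on the ball of radius $\frac{s+1}{s+2}$, whatever the dimension. For $s=1$, this replaces Ivanov's radius $\frac1{d+1}$ by $\frac23$, and the case $s<1$ answers his question. We also prove that every log-concave function $f$ of finite and positive integral has a position satisfying
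\[
\chi_{\mathbf{B}^d}(x)\le \alpha f(Ax+a)\le e^{\,d+2\sqrt d-|x|},
\]
and that the constant $d+2\sqrt d$ is the best possible in every dimension.
\end{abstract}

\maketitle

\section{Introduction}

John \cite{John} proved that if the unit ball $\B$ is the ellipsoid of largest volume in a convex body $K\subset\R^d$, then $K\subset d\cdot \B$. In terms of the polar body, this reads
\begin{equation}\label{eq:john}
\B\subset K\quad\text{and}\quad \tfrac1d\,\B\subset K^\circ .
\end{equation}
The simplex shows that the constant cannot be improved. We prove counterparts of \eqref{eq:john} for log-concave functions that are likewise optimal in every dimension.

A log-concave function on $\R^d$ is \emph{proper} if it is upper semi-continuous and its integral is finite and positive. The \emph{positions} of a function $w$ are the functions $\alpha\, w(Ax+a)$, where $\alpha>0$, $a\in\R^d$ and the matrix $A$ is non-singular. A \emph{John function of $f$ with respect to $w$} is a solution to the following problem.

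\medskip\noindent
\textbf{Functional John problem:} Maximize $\int_{\R^d} g$ over the positions $g$ of $w$ such that $g\le f$ pointwise.
\medskip

Alonso-Guti\'errez, Gonz\'alez Merino, Jim\'enez and Villa \cite{AMJV} introduced this problem for the indicator function $w=\chi_{\B}$. Ivanov and Nasz\'odi studied it in \cite{IN22} for the functions
\[
\hbar^s(x)=\begin{cases}(1-|x|^2)^{s/2},& x\in\B,\\ 0,&\text{otherwise,}\end{cases}
\qquad s>0,
\]
and in \cite{IN23} for general $w$. We put $\hbar^0=\chi_{\B}$. For $s\geq 0$, we say that $f$ is in \emph{John $s$-position} if $\hbar^s$ is a John function of $f$ with respect to $\hbar^s$. The role of the polar body is played by the \emph{polar function}
\[
f^\circ(p)=\inf_{\{x\,:\,f(x)>0\}}\frac{e^{-\ip{p}{x}}}{f(x)} .
\]

The idea of transferring John's inclusion to functions through its polar form \eqref{eq:john} is due to Ivanov, who obtained the following result \cite[Theorems 1.1 and 5.1]{Iva}.

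\begin{prp}[Ivanov]\label{prp:ivanov}
If a proper log-concave function $f$ on $\R^d$ is in John $1$-position, then $f^\circ(p)\ge e^{-(d+1)}$ whenever $|p|\le\frac1{d+1}$.
\end{prp}

He asked what happens for $s<1$, and in particular whether any such inclusion holds for $s=0$ \cite[Section 7]{Iva}. He also raised the question of the optimal bound on $\|f\|_\infty=1/f^\circ(0)$ for $s=1$, and showed that it is smaller than the bound $e^d$ of \cite{IN22}; see \cite[Subsection 5.2]{Iva}. We know of no later improvement of these results.

Our main result answers both questions. For $d\ge1$ and $s\ge0$, set
\begin{equation}\label{eq:constants}
\rho=\frac{s+1}{s+2},\qquad
R=\sqrt{\frac{d(d+s)}{s+1}},\qquad
M=e^d\left(\frac{s(d+s+1)}{(s+1)(d+s)}\right)^{s/2},
\end{equation}
with the convention $0^0=1$.

\begin{thm}\label{thm:main}
Let $s\ge0$, and let $f$ be a proper log-concave function on $\R^d$ in John $s$-position. Then $\hbar^s\le f$ and
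\begin{equation}\label{eq:main}
\frac{e^{-R|p|}}{M}\,\chi_{\rho\B}(p)\le f^\circ(p)\qquad\text{for all }p\in\R^d .
\end{equation}
For every $d\ge 1$, $s\ge 0$ and $p\in\R^d$, equality holds in \eqref{eq:main} for some such $f$.
\end{thm}

For $s=1$, the theorem says that
\[
f^\circ(p)\ge\sqrt{\frac{2d+2}{d+2}}\,\exp\left(-d-\sqrt{\frac{d(d+1)}2}\,|p|\right)
\qquad\text{for } |p|\le\frac23 .
\]
This contains Proposition~\ref{prp:ivanov}. It also gives $f^\circ\ge e^{-5d/3}$ on the whole ball $\frac23\B$, and it shows that the largest possible value of $\|f\|_\infty$ is $e^d\sqrt{(d+2)/(2d+2)}$. For $s=0$, the optimal inclusion is $f^\circ(p)\ge e^{-d(1+|p|)}$ for $|p|\le\frac12$.

Ivanov deduced from Proposition~\ref{prp:ivanov} that every proper log-concave function has a position between $\chi_{\B}$ and $\sqrt{d+1}\,e^{d+1}e^{-|x|/(d+2)}$ \cite[Lemma 1.1]{Iva}. In this statement the position may be chosen freely, and a different extremal problem leads to the exact constant.

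\begin{thm}\label{thm:position}
For every proper log-concave function $f$ on $\R^d$, there are $\alpha>0$, $a\in\R^d$ and a positive definite matrix $A$ such that
\[
\chi_{\B}(x)\le\alpha f(Ax+a)\le e^{\,d+2\sqrt d-|x|}\qquad\text{for all }x\in\R^d .
\]
For $f(x)=e^{-(x_1+\dots+x_d)}\chi_{[0,\infty)^d}(x)$, no position satisfies these inequalities with a smaller constant in place of $d+2\sqrt d$.
\end{thm}

Applying the theorem to $f^{1/\lambda}$ gives the optimal majorant $e^{\lambda(d+2\sqrt d-|x|)}$ for any prescribed rate of decay $\lambda>0$. In particular, at the rate $\lambda=\frac1{d+2}$ the factor $\sqrt{d+1}\,e^{d+1}$ can be replaced by $4$, because $\frac{d+2\sqrt d}{d+2}\le\frac{1+\sqrt3}2<\ln4$.

Finally, in Section~\ref{sec:general} we prove a John-type inclusion for every proper log-concave $w$ of bounded support, with no assumption of symmetry or smoothness. For rotationally invariant $w$, we show that boundedness of the support is also necessary.

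\subsection{Notations}
We write $[m]=\{1,\dots,m\}$, $t_+=\max\{t,0\}$ and $\supp f=\{x: f(x)>0\}$. The standard basis of $\R^d$ is $e_1,\dots,e_d$, and $p\otimes u$ is the operator $x\mapsto\ip{u}{x}p$. The Legendre transform of $\psi$ is $\psi^*(p)=\sup_x(\ip px-\psi(x))$, so that $(e^{-\psi})^\circ=e^{-\psi^*}$. The polar of a set $D$ is $D^\circ=\{p:\ip px\le1\text{ for all }x\in D\}$.

Along with the constants \eqref{eq:constants}, we use
\[
n=d+s\qquad\text{and}\qquad\beta=\frac Rn=\sqrt{\frac{d}{(s+1)n}} .
\]
One checks directly that $1\le R\le d$, $R\beta=\frac d{s+1}$ and $1-\beta^2=\frac{s(n+1)}{(s+1)n}$. Consequently,
\begin{equation}\label{eq:identities}
M=e^d(1-\beta^2)^{s/2}\qquad\text{and}\qquad s(1+R\beta)=n(1-\beta^2)=(n-R)(1+\beta).
\end{equation}

\section{John functions and contact points}

We need two optimality conditions. The first is known and covers $w=\hbar^s$ with $s>0$. The second is an approximate condition that holds for every $w$.

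\subsection{The case $s>0$}

\begin{dfn}
Finitely many points $u_i\in\B$ and weights $c_i>0$ form an \emph{$s$-decomposition of the identity} if
\[
\sum_i c_i\,u_i\otimes u_i=\id,\qquad \sum_i c_i(1-|u_i|^2)=s,\qquad \sum_i c_iu_i=0 .
\]
\end{dfn}

The trace of the first equation and the second equation give $\sum_i c_i=n$. The next statement is the necessity part of \cite[Theorem 5.1]{IN22}.

\begin{prp}[Ivanov and Nasz\'odi]\label{prp:contact}
Let $s>0$, and let $f$ be a proper log-concave function in John $s$-position. Then there is an $s$-decomposition of the identity $(u_i,c_i)_{i\in[m]}$ such that, for each $i$, either $|u_i|<1$ and $f(u_i)=\hbar^s(u_i)$, or $|u_i|=1$ and $u_i$ is a boundary point of $\supp f$.
\end{prp}

\subsection{Approximate decompositions}

Let $f=e^{-\psi}$ and $w=e^{-\varphi}$ be proper log-concave functions with $w\le f$, and let $V$ be either $\{0\}$ or $\R^d$. We call a quadruple $(A,a,y,z)\in\R^{d\times d}\times\R^d\times\R\times V$ \emph{admissible} if
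\begin{equation}\label{eq:admissible}
e^{y+\ip zu}\,w(u)\le f(Au+a)\qquad\text{for all }u\in\R^d .
\end{equation}
We say that $w$ is \emph{$V$-maximal below $f$} if $e^y|\det A|\le1$ for every admissible quadruple. For $V=\{0\}$, this means exactly that $w$ is a John function of $f$ with respect to $w$. For $V=\R^d$, the competitors may also be multiplied by log-linear functions.

\begin{lem}\label{lem:approx}
Let $w=e^{-\varphi}$ be $V$-maximal below $f=e^{-\psi}$. Then there is a sequence of random pairs $(U_j,P_j)$, each taking finitely many values in $\supp w\times\supp f^\circ$, such that
\[
\E\,P_j\otimes U_j\to\id,\qquad \E P_j\to0,\qquad
\limsup_{j\to\infty}\E\left[\psi^*(P_j)+\varphi(U_j)\right]\le d .
\]
If $V=\R^d$, then one may require in addition that $\E U_j\to0$.
\end{lem}

For $V=\{0\}$, exact conditions of this kind are proved in \cite{IN23} under additional assumptions on the functions. We prove Lemma~\ref{lem:approx} in Appendix~\ref{app}.

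\section{Inequalities for supporting functions}

Throughout this section, $s>0$, and hence $0<\beta<1$. For $|u|<1$, the affine function tangent to $\ln\hbar^s$ at $u$ is
\begin{equation}\label{eq:L}
L_u(x)=\frac{s\,(1-\ip ux)}{t}-s+\frac s2\ln t,\qquad\text{where } t=1-|u|^2 .
\end{equation}
Let $f$ and $u_i$ be as in Proposition~\ref{prp:contact}. Then every $x\in\supp f$ satisfies
\begin{equation}\label{eq:support}
\ln f(x)\le L_{u_i}(x)\ \text{ if }|u_i|<1,\qquad\qquad \ip{u_i}{x}\le1\ \text{ if }|u_i|=1 .
\end{equation}
Indeed, an affine function supporting the concave function $\ln f$ at $u_i$ also supports $\ln\hbar^s$ there (cf.\ \cite[Corollary 3.1]{IN22}), and a hyperplane supporting $\supp f$ at a unit vector $u_i$ also supports $\B$.

The next two lemmas give conditions on $u$ under which $L_u(x)\le\ln M-\rho(|x|-R)_+$.

\begin{lem}\label{lem:inside}
If $|u|\le\beta$ and $|x|\le R$, then $L_u(x)\le\ln M$.
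\end{lem}

\begin{proof}
We have $L_u(x)\le s\,\gamma(|u|)$, where
\[
\gamma(\lambda)=\frac{1+R\lambda}{1-\lambda^2}-1+\frac12\ln(1-\lambda^2),
\qquad
\gamma'(\lambda)=\frac{(R+\lambda)(1+\lambda^2)}{(1-\lambda^2)^2}>0\quad\text{on }[0,1).
\]
By \eqref{eq:identities}, $s\,\gamma(\beta)=n-s+\frac s2\ln(1-\beta^2)=\ln M$.
\end{proof}

\begin{lem}\label{lem:outside}
Let $x=r\theta$, where $|\theta|=1$ and $r>R$. Let $|u|<1$, and put $\xi=\ip u\theta$ and $t=1-|u|^2$. If
\begin{equation}\label{eq:good}
s(1+\xi)(1-r\xi)\le(n-r)\,t,
\end{equation}
then $L_u(x)\le\ln M-\rho(r-R)$.
\end{lem}

\begin{proof}
Note that $0<t\le1-\xi^2$. We first show that $\xi\ge-\beta$. Otherwise the left-hand side of \eqref{eq:good} is positive, so $r<n$. Replacing $t$ by $1-\xi^2$, and then using $r>R\ge1$ and \eqref{eq:identities}, we get
\[
n-r\ \ge\ s\,\frac{1+r|\xi|}{1+|\xi|}\ \ge\ s\,\frac{1+R|\xi|}{1+|\xi|}\ \ge\ s\,\frac{1+R\beta}{1+\beta}\ =\ n-R .
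\]
This contradicts $r>R$.

Next, consider the function
\[
\eta(\lambda)=\frac{n-R}{1+\lambda}-s+\frac s2\ln(1-\lambda^2),\qquad -1<\lambda<1 .
\]
Since $n-R\ge s$, we have
\[
-(1+\lambda)^2(1-\lambda)\,\eta'(\lambda)=(n-R)(1-\lambda)+s\lambda(1+\lambda)\ge s(1+\lambda^2)>0 .
\]
Thus $\eta$ is decreasing. Also, $\eta(-\beta)=\ln M$, because $n-R=n(1-\beta)$. Put $\xi_0=\frac1{s+1}$. Since $\min\{\xi,\xi_0\}\ge-\beta$, it suffices to prove that
\begin{equation}\label{eq:goal}
L_u(x)+\rho(r-R)\le\eta\left(\min\{\xi,\xi_0\}\right).
\end{equation}
We will use the equalities $\frac1{1+\xi_0}=\frac{s\xi_0}{1-\xi_0^2}=\rho$.

\smallskip\noindent
\textit{Case 1: $\xi\le\xi_0$.} Then $\frac1{1+\xi}\ge\rho$, and \eqref{eq:good} gives
\[
\frac{s(1-r\xi)}t\le\frac{n-r}{1+\xi}\le\frac{n-R}{1+\xi}-\rho(r-R).
\]
Together with \eqref{eq:L} and $t\le1-\xi^2$, this yields \eqref{eq:goal}.

\smallskip\noindent
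\textit{Case 2: $\xi>\xi_0$.} We claim that $s(1-r\xi)/t\le\rho(n-r)$. For $r\le n$, this follows from \eqref{eq:good} and $\frac1{1+\xi}<\rho$. For $r>n$, we use $n\xi\ge(s+1)\xi_0=1$ to get
\[
\frac{s(1-r\xi)}t\le-\frac{s\xi}{t}\,(r-n)\le-\frac{s\xi_0}{1-\xi_0^2}\,(r-n)=\rho(n-r).
\]
The claim and $t\le1-\xi_0^2$ imply
\[
L_u(x)+\rho(r-R)\le\rho(n-R)-s+\frac s2\ln(1-\xi_0^2)=\eta(\xi_0). \qedhere
\]
\end{proof}

\section{Consequences of decompositions of the identity}

We now show that, for each $x$, an $s$-decomposition contains a point whose supporting function gives the required bound at $x$. For small $|x|$, we use the average that appears, in dual form, in the proof of \cite[Lemma 5.1]{Iva}. For large $|x|$, we use the quadratic expression from the classical proof of \eqref{eq:john}; see \cite{John} and \cite[Lecture 3]{Ball}.

\begin{lem}\label{lem:choice}
Let $s>0$, let $(u_i,c_i)_{i\in[m]}$ be an $s$-decomposition of the identity, and put $I=\{i:|u_i|<1\}$. If $\ip{u_i}x\le1$ for all $i\notin I$, then
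\[
\min_{i\in I}L_{u_i}(x)\le\ln M-\rho\,(|x|-R)_+ .
\]
\end{lem}

\begin{proof}
Put $t_i=1-|u_i|^2$. The numbers $c_it_i/s$, $i\in I$, are positive and sum to one. In particular, $I$ is not empty.

Suppose that $|x|\le R$. If $|u_i|\le\beta$ for some $i$, then Lemma~\ref{lem:inside} applies. Otherwise $t_i<1-\beta^2$ for all $i$, and \eqref{eq:L} gives
\[
\sum_{i\in I}\frac{c_it_i}s\,L_{u_i}(x)\le\sum_{i\in I}c_i\left(1-\ip{u_i}x\right)-s+\frac s2\ln(1-\beta^2).
\]
The sum on the right does not decrease when it is extended to all $i\in[m]$, and then it equals $n$. So the right-hand side is at most $\ln M$.

Suppose now that $x=r\theta$ with $|\theta|=1$ and $r>R$. Put $\xi_i=\ip{u_i}\theta$. Since $\sum c_i=n$, $\sum c_i\xi_i=0$, $\sum c_i\xi_i^2=1$ and $\sum c_it_i=s$, we have
\[
\sum_{i\in[m]}c_i\left[s(1+\xi_i)(1-r\xi_i)-(n-r)t_i\right]=s(n-r)-(n-r)s=0 .
\]
The terms with $i\notin I$ are non-negative, because $t_i=0$ and $r\xi_i\le1$ for such $i$. Hence some term with $i\in I$ is non-positive. The corresponding point $u_i$ satisfies \eqref{eq:good}, and Lemma~\ref{lem:outside} completes the proof.
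\end{proof}

\subsection{Log-linear functions on the ball}

The following lemma serves both for the case $s=0$ of Theorem~\ref{thm:main} and for Theorem~\ref{thm:position}.

\begin{lem}\label{lem:ball}
Let $w(x)=e^{-\ip bx}\chi_{\B}(x)$ be $V$-maximal below a proper log-concave function $f$, where $b\in V$. Then $|b|\le\sqrt d$, and there is a point $\bar u\in\B$ such that
\begin{equation}\label{eq:ball}
\left(1+\ip{\bar u}q\right)\ln f(x)\le d-\ip q{x+b}\qquad\text{for all }x\in\supp f,\ q\in\B .
\end{equation}
If $V=\R^d$, then one may take $\bar u=0$.
\end{lem}

\begin{proof}
Write $f=e^{-\psi}$ and $w=e^{-\varphi}$, and take $(U_j,P_j)$ from Lemma~\ref{lem:approx}. Passing to a subsequence, we may assume that $\E U_j\to\bar u\in\B$. If $V=\R^d$, then $\bar u=0$, and otherwise $b=0$. In both cases, $Q_j=P_j-b$ and $N_j=\psi^*(P_j)$ satisfy
\[
\E\,Q_j\otimes U_j\to\id,\qquad\E Q_j\to-b,\qquad\limsup_{j\to\infty}\E N_j\le d .
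\]
Since $\psi\le\varphi$, we have $N_j\ge\varphi^*(P_j)=|Q_j|\ge\ip{Q_j}{U_j}$. Taking the trace in the first limit gives $\E\ip{Q_j}{U_j}\to d$. Therefore $\E N_j\to d$ and $\E\left[N_j-\ip{Q_j}{U_j}\right]\to0$. The bounds $|U_j|\le1$ and $|Q_j|\le N_j$ yield
\[
|N_jU_j-Q_j|^2\le2N_j\left(N_j-\ip{Q_j}{U_j}\right),
\]
so $\E|N_jU_j-Q_j|\to0$ by the Cauchy--Schwarz inequality. Consequently,
\[
\E\,N_jU_j\to-b\qquad\text{and}\qquad\E\,N_j\,U_j\otimes U_j\to\id .
\]
Passing to the limit in $\left(\E N_j\ip{U_j}b\right)^2\le\E N_j\cdot\E N_j\ip{U_j}b^2$, we obtain $|b|^4\le d\,|b|^2$.

Finally, for $x\in\supp f$, the definition of $\psi^*$ gives $\ip{P_j}x+\ln f(x)\le N_j$. Multiply this by $1+\ip{U_j}q\ge0$, take expectations and let $j\to\infty$. The result is
\[
\ip qx+\left(1+\ip{\bar u}q\right)\ln f(x)\le d-\ip bq,
\]
which is \eqref{eq:ball}.
\end{proof}

\section{Optimal inequalities for John functions}

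\subsection{The inclusion}

Inequality \eqref{eq:main} is the polar form of the following bound.

\begin{thm}\label{thm:pointwise}
Let $s\ge0$, and let $f$ be a proper log-concave function on $\R^d$ in John $s$-position. Then
\[
f(x)\le M\,e^{-\rho\,(|x|-R)_+}\qquad\text{for all }x\in\R^d .
\]
\end{thm}

\begin{proof}
We may assume that $x\in\supp f$. For $s>0$, combine Proposition~\ref{prp:contact}, inequalities \eqref{eq:support} and Lemma~\ref{lem:choice}.

For $s=0$, we have $M=e^d$, $R=d$ and $\rho=\frac12$. Apply Lemma~\ref{lem:ball} with $V=\{0\}$ and $b=0$. The choice $q=0$ gives $f(x)\le e^d$. If $|x|>d$, the choice $q=x/|x|$ gives $(1+\ip{\bar u}q)\ln f(x)\le d-|x|<0$. Since $0\le1+\ip{\bar u}q\le2$, it follows that
\begin{equation}\label{eq:szero}
f(x)\le e^{-(|x|-d)/2}\qquad\text{for }|x|>d,
\end{equation}
which is stronger than required.
\end{proof}

\subsection{Extremal functions}

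Our examples are log-affine functions restricted to polyhedra.

\begin{lem}\label{lem:examples}
Let $s\ge0$, and let $(u_i,c_i)_{i=0}^m$ be an $s$-decomposition of the identity in which $u_1,\dots,u_m$ are unit vectors. Put $C=\{x:\ip{u_i}x\le1\text{ for all }i\in[m]\}$. Then
\[
f(x)=\hbar^s(u_0)\,e^{-c_0\ip{u_0}{x-u_0}}\,\chi_C(x)
\]
is a proper log-concave function in John $s$-position.
\end{lem}

\begin{proof}
We have $\B\subset C$ and $c_0(1-|u_0|^2)=s$. If $s>0$, then $f=e^{L_{u_0}}\chi_C\ge\hbar^s$. If $s=0$, then $|u_0|=1$, and $f\ge1$ on $\B$. In both cases, $\hbar^s\le f$ and $\hbar^s(u_0)>0$.

If a vector $v$ satisfies $\ip{u_i}v\le0$ for all $i\ge0$, then all these products vanish because $\sum c_iu_i=0$, and so $v=\sum c_i\ip{u_i}vu_i=0$. Thus the polyhedra $\{f\ge\lambda\}$, $\lambda>0$, are bounded, and $f$ is proper.

By rotational invariance, any position of $\hbar^s$ has the form $g(x)=\alpha\,\hbar^s(A^{-1}(x-a))$ with $A$ positive definite. Suppose that $g\le f$. Then $A\B+a\subset C$, so $\ip{u_i}{Au_i+a}\le1$ for $i\in[m]$. Comparing $g$ and $f$ at $Au_0+a$, we get $\ln\alpha+c_0\ip{u_0}{Au_0+a}\le c_0|u_0|^2$. Adding to this the previous inequalities with the weights $c_i$ gives
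\[
\ln\alpha+\tr A\le\sum_{i=0}^mc_i|u_i|^2=d .
\]
Since $\ln\det A\le\tr A-d$, we conclude that $\alpha\det A\le1$, that is, $\int g\le\int\hbar^s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $|p|\le\rho$. Then $\ip px\le R|p|+\rho(|x|-R)_+$ for all $x$. By Theorem~\ref{thm:pointwise}, $e^{\ip px}f(x)\le Me^{R|p|}$, which proves \eqref{eq:main}. To show that equality is attained, we may assume that $p=|p|e_1$.

\smallskip\noindent
\textit{Case 1: $|p|\le\rho$.} Let the unit vectors $v_1,\dots,v_d$ be the vertices of a regular simplex in $e_1^\perp$ centered at the origin. (For $d=1$, we have $R=1$, and we take $v_1=0$.) Set
\[
u_0=-\beta e_1,\quad c_0=\frac{(s+1)n}{n+1},\qquad
u_i=\frac{e_1}R+\sqrt{1-\frac1{R^2}}\;v_i,\quad c_i=\frac n{n+1}\quad(i\in[d]).
\]
Then $c_0(1-\beta^2)=s$, and $\sum c_iu_i=0$ because $(s+1)\beta=d/R$. The operator $\sum c_i\,u_i\otimes u_i$ has the eigenvector $e_1$ with the eigenvalue $\frac d{n+1}+\frac{s+1}{n+1}=1$. It is scalar on $e_1^\perp$, and its trace is $\sum c_i-s=d$. Hence it is the identity, and we have an $s$-decomposition.

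Let $f$ be the function given by Lemma~\ref{lem:examples}. The point $Re_1$ lies in $C$, and $c_0\beta(R+\beta)=c_0\beta^2(n+1)=d$. Therefore $f(Re_1)=(1-\beta^2)^{s/2}e^d=M$, and $f^\circ(p)\le e^{-R|p|}/M$.

\smallskip\noindent
\textit{Case 2: $|p|>\rho$.} Take $u_0=\frac{e_1}{s+1}$ with the weight $c_0=(s+1)\rho$, the vector $-e_1$ with the weight $\rho$, and the vectors $\pm e_2,\dots,\pm e_d$ with the weights $\frac12$. This is an $s$-decomposition, since $c_0u_0=\rho e_1$, $\frac\rho{s+1}+\rho=1$ and $c_0(1-|u_0|^2)=s$. The function given by Lemma~\ref{lem:examples} satisfies $f(re_1)=f(0)e^{-\rho r}$ for all $r\ge0$. Hence $f^\circ(p)=0$.
\end{proof}

\subsection{The best position}

To prove Theorem~\ref{thm:position}, we inscribe below $f$ a log-affine function on an ellipsoid, and we maximize its value at the center times the volume of the ellipsoid. This gives a more precise statement.

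\begin{thm}\label{thm:tilted}
For every proper log-concave function $f$ on $\R^d$, there are a position $g$ of $f$ and a vector $b$ with $|b|\le\sqrt d$ such that
\[
e^{-\ip bx}\chi_{\B}(x)\le g(x)\le e^{\,d-|x+b|}\qquad\text{for all }x\in\R^d .
\]
\end{thm}

\begin{proof}
Let $\mathcal S$ be the set of quadruples $(A,a,y,z)\in\R^{d\times d}\times\R^d\times\R\times\R^d$ such that $e^{y+\ip zu}\le f(Au+a)$ for all $u\in\B$. We check that $e^y|\det A|$ attains a positive maximum on $\mathcal S$.

The set $\mathcal S$ is closed by upper semi-continuity. Since $f$ is bounded away from zero on some ball, $e^y|\det A|$ takes a value $\delta>0$ on $\mathcal S$. There are $\kappa\in\R$ and $c>0$ such that $f(x)\le e^{\kappa-c|x|}$; see \cite[Lemma 2.2.1]{BGVV}. So on $\mathcal S$ we have $\ip zu+c|Au+a|\le\kappa-y$ for all $u\in\B$. Taking $u$ in the direction of $z$, taking $u=0$, and averaging over $\pm u$, we see that each of $|z|$, $c|a|$ and $c\|A\|$ is at most $\kappa-y$. If in addition $e^y|\det A|\ge\delta$, then $e^y(\kappa-y)^d\ge c^d\delta$, which bounds $y$ from below. Hence this part of $\mathcal S$ is compact, and a maximizer $(A,a,y,z)$ exists.

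Put $g(x)=e^{-y}f(Ax+a)$, $b=-z$ and $w(x)=e^{-\ip bx}\chi_{\B}(x)$. Then $w\le g$. If $(A',a',y',z')$ is admissible for $w$ and $g$, then $(AA',Aa'+a,y+y',z+z')\in\mathcal S$, and so $e^{y'}|\det A'|\le1$. Thus $w$ is $\R^d$-maximal below $g$. By Lemma~\ref{lem:ball}, $|b|\le\sqrt d$ and $\ln g(x)\le d-\ip q{x+b}$ for all $x\in\supp g$ and $q\in\B$. It remains to minimize over $q$.
\end{proof}

\begin{rem}
If $f$ is the indicator function of a convex body, then $y+|z|\le0$ on $\mathcal S$, and the maximizer has $y=0$ and $z=0$. In this case the theorem gives exactly \eqref{eq:john}.
\end{rem}

\begin{proof}[Proof of Theorem~\ref{thm:position}]
For $g$ and $b$ as in Theorem~\ref{thm:tilted},
\[
\chi_{\B}(x)\le e^{|b|}g(x)\le e^{\,d+2|b|-|x|}\le e^{\,d+2\sqrt d-|x|}.
\]
Both bounds are rotationally invariant, so the matrix can be made positive definite by the polar decomposition.

Now let $f(x)=e^{-\ip{\mathbf 1}x}\chi_{[0,\infty)^d}(x)$, where $\mathbf 1=(1,\dots,1)$. Suppose that a position $g(x)=e^yf(Ax+a)$ satisfies $\chi_{\B}(x)\le g(x)\le e^{\Lambda-|x|}$ for all $x$. Put
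\[
x_0=-A^{-1}a,\qquad v=A^T\mathbf 1,\qquad S=\ip{\mathbf 1}a=-\ip v{x_0}.
\]
For $t\ge0$, we have $g(x_0+tA^{-1}e_i)=e^{y-t}$. The upper bound on $g$ gives $y+|x_0|\le\Lambda$ at $t=0$, and $|A^{-1}e_i|\le1$ as $t\to\infty$. Since $\ip{A^Te_i}{A^{-1}e_i}=1$, it follows that $|A^Te_i|\ge1$.

The lower bound on $g$ implies that $A\B+a\subset[0,\infty)^d$. Hence $\ip a{e_i}\ge|A^Te_i|\ge1$ for all $i$, and $S\ge d$. It also implies that $y-S-\ip vx\ge0$ on $\B$, that is, $y\ge S+|v|$. Finally, $|v|\,|x_0|\ge S$, and therefore
\[
\Lambda\ge S+|v|+|x_0|\ge S+2\sqrt S\ge d+2\sqrt d . \qedhere
\]
\end{proof}

\section{Arbitrary functions $w$ and the role of the support}\label{sec:general}

Gordon, Litvak, Meyer and Pajor \cite{GLMP} extended John's inclusion to a position of largest volume of one convex body in another. The first assertion below is a functional analogue of their result, and its proof uses their device of centering the contact points. The second one adapts the comparison of tails from \cite[Lemma 6.1]{Iva}. The normalization of $w$ can always be achieved by passing to a position of $w$.

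\begin{thm}\label{thm:general}
Let $w$ be a proper log-concave function on $\R^d$ with $w(0)=\|w\|_\infty=1$. Let $\mathcal J_w$ be the set of proper log-concave functions $f$ such that $w$ is a John function of $f$ with respect to $w$.
\begin{enumerate}
\item If $K=\supp w$ is bounded, then $e^{-2d}\chi_{(K-K)^\circ}\le f^\circ$ for every $f\in\mathcal J_w$.
\item If $w$ is rotationally invariant and $\supp w$ is unbounded, then $\inf_{f\in\mathcal J_w}f^\circ(p)=0$ for every $p\ne0$.
\end{enumerate}
\end{thm}

For $w=\chi_{\B}$, we have $(K-K)^\circ=\frac12\B$, and by Theorem~\ref{thm:main} this set cannot be enlarged.

\begin{proof}
(1) Write $f=e^{-\psi}$ and $w=e^{-\varphi}$, and take $(U_j,P_j)$ from Lemma~\ref{lem:approx} with $V=\{0\}$. Since $\varphi\ge0$, we have $\limsup\E\psi^*(P_j)\le d$. Also, $\psi^*\ge-\psi(0)\ge0$. Fix $p\in(K-K)^\circ$, and put $Z_j=1+\ip{U_j-\E U_j}p$. Then $0\le Z_j\le2$ and $\E Z_j=1$. As the points $\E U_j\in K$ are bounded, $\E Z_jP_j\to p$. The lower semi-continuity of $\psi^*$ and Jensen's inequality give
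\[
\psi^*(p)\le\liminf_{j\to\infty}\psi^*(\E Z_jP_j)\le\liminf_{j\to\infty}\E\, Z_j\psi^*(P_j)\le2d .
\]

(2) Here $w(x)=e^{-\phi(|x|)}$, where $\phi\colon[0,\infty)\to[0,\infty)$ is convex, non-decreasing and unbounded. We may assume that $p=|p|e_1$. For $0<\varepsilon<1$, define
\[
f_\varepsilon(x)=w\left(\max\{\varepsilon x_1,-x_1\},x_2,\dots,x_d\right).
\]
This is a proper log-concave function with $w\le f_\varepsilon\le1$, and it coincides with $w$ on the half-space $\{x_1\le0\}$.

Suppose that $\alpha\,w(u)\le f_\varepsilon(Au+a)$ for all $u$, where $\alpha>0$ and $A$ is non-singular. Taking $u=0$ gives $\alpha\le1$. If $\|A\|>1$, then there is a unit vector $\theta$ with $|A\theta|>1$ and $\ip{A\theta}{e_1}<0$. Taking $u=t\theta$, we get $\phi(t|A\theta|-|a|)-\phi(t)\le-\ln\alpha$ for all large $t$. This is impossible, since the slope of $\phi$ is eventually bounded below by a positive constant. Hence $\alpha|\det A|\le1$, and $f_\varepsilon\in\mathcal J_w$.

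Finally, $f_\varepsilon(e_1/\varepsilon)=w(e_1)>0$, so $f_\varepsilon^\circ(p)\le e^{-|p|/\varepsilon}/w(e_1)$, which tends to zero with $\varepsilon$.
\end{proof}

\section{Discussions}

We close with three questions that are not settled here.

\begin{enumerate}
\item For symmetric convex bodies, the constant $d$ in \eqref{eq:john} improves to $\sqrt d$. Our extremal functions are not even. What are the optimal forms of Theorems~\ref{thm:main} and~\ref{thm:position} for even functions?

\item By Theorem~\ref{thm:main} and duality, the bound in Theorem~\ref{thm:pointwise} is the least proper \emph{log-concave} function above all functions in John $s$-position. Their pointwise supremum can be smaller, as \eqref{eq:szero} shows. What is this supremum?

\item Can the exponent $2d$ in Theorem~\ref{thm:general} be lowered simultaneously for all $w$ when $d\ge2$? For $w=\chi_{\B}$, the optimal exponent is $\frac{3d}2$ by Theorem~\ref{thm:main}.
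\end{enumerate}

\appendix
\section{Existence of approximate decompositions}\label{app}

We use the separation argument that underlies optimality conditions of John's type \cite{John,Ball,GLMP,IN23}. Applying it to all pairs $(u,p)$, and not only to contact pairs, removes the need for compactness.

\begin{proof}[Proof of Lemma~\ref{lem:approx}]
Condition \eqref{eq:admissible} says that
\[
\psi(Au+a)+y+\ip zu\le\varphi(u)\qquad\text{for all }u\in\supp w .
\]
Hence the admissible quadruples form a convex set, and this set contains $(\id,0,0,0)$. If $(A,a,y,z)$ is admissible, then $V$-maximality gives $\varepsilon y+\ln\det(\id+\varepsilon(A-\id))\le0$ for all small $\varepsilon>0$. Differentiating at $\varepsilon=0$, we obtain
\begin{equation}\label{eq:trace}
y+\tr A\le d\qquad\text{for every admissible }(A,a,y,z).
\end{equation}

Let $\Pi$ be the orthogonal projection onto $V$. In the space $\R^{d\times d}\times\R^d\times V\times\R$, consider the points
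\begin{equation}\label{eq:points}
(p\otimes u,\ p,\ \Pi u,\ r),\qquad u\in\supp w,\quad p\in\supp f^\circ,\quad r\ge\psi^*(p)+\varphi(u).
\end{equation}
It suffices to show that $(\id,0,0,d)$ lies in their closed convex hull. Suppose that it does not. Then there are $A\in\R^{d\times d}$, $a\in\R^d$, $z\in V$ and $\sigma,\tau\in\R$ such that
\begin{equation}\label{eq:separation}
\ip p{Au+a}+\ip zu-\sigma r\le\tau<\tr A-\sigma d
\end{equation}
for all $u,p,r$ as in \eqref{eq:points}. Letting $r\to\infty$ shows that $\sigma\ge0$.

The same $u,p,r$ satisfy $\ip pu\le\psi^*(p)+\psi(u)\le r$, that is, $\ip pu-r\le0=\tr\id-d$. Adding this to \eqref{eq:separation} replaces $(A,\sigma)$ by $(A+\id,\sigma+1)$. So we may assume that $\sigma>0$ and, after rescaling, that $\sigma=1$.

Now put $r=\psi^*(p)+\varphi(u)$ in \eqref{eq:separation}, and take the supremum over $p$. Since $\psi^{**}=\psi$, we get
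\[
\psi(Au+a)-\tau+\ip zu\le\varphi(u)\qquad\text{for all }u\in\supp w .
\]
Thus $(A,a,-\tau,z)$ is admissible, while $-\tau+\tr A>d$. This contradicts \eqref{eq:trace}.
\end{proof}

\end{document}
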